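\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\Sym{\mathfrak{S}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\spin}{spin}

\begin{document}

\title{Homology concentration at prime roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh, Shareshian and Stanton explained the $q=-1$ phenomenon for partitions in a rectangle and for plane partitions in a box by complexes over $\FF_2$ whose homology lies in even degrees. They conjectured a similar result for necklaces. We prove their conjecture, including its recursion for the Betti numbers, and extend all three statements to $p$-complexes for every prime $p$. The theorem on plane partitions is extended to semistandard tableaux of arbitrary shape, where the homology is governed by ribbon tableaux and their spin. We also show that a finite group has concentrated homology in all of its permutation actions if and only if its Sylow $p$-subgroups are cyclic.
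\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many generating functions count symmetric objects when they are evaluated at a root of unity. A basic example is Stembridge's theorem \cite{St} that $|s_\lambda(1,-1,1,\ldots)|$ is the number of semistandard tableaux of shape $\lambda$ fixed by evacuation. For rectangular $\lambda$ these correspond to the self-complementary plane partitions in a box. This is an instance of his $q=-1$ phenomenon, which Reiner, Stanton and White \cite{RSW} extended to other roots of unity under the name of cyclic sieving.

Hersh, Shareshian and Stanton \cite{HSS} proposed to realize such a value $X(-1)$ as the Euler characteristic of a complex whose homology lies in even degrees. Their main theorems do so for partitions in a rectangle \cite[Theorem 4.4]{HSS} and for plane partitions in a box \cite[Theorem 5.8]{HSS}. The first complex consists of the invariants of $\Sym_\ell\wr\Sym_k$ in the mod $2$ chain complex of a simplex. The second is spanned by tableaux of rectangular shape. They showed that concentration fails for the invariants of some permutation groups. For the group generated by an $n$-cycle they conjectured concentration, together with a recursion for the Betti numbers \cite[Conjecture 6.4]{HSS}. They checked this for $n\le18$, and announced a proof when $n$ is twice an odd number.

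Here we strengthen both theorems and prove the conjecture. We work in characteristic $p$ with an operator $D$ satisfying $D^p=0$, so that the Euler characteristic becomes the value of $X(q)$ at $\omega=e^{2\pi i/p}$. The role of homology is played by the Jordan blocks of $D$ of size less than $p$. We call a complex \emph{pure} if the contributions of these blocks to $X(\omega)$ all have the same argument, and \emph{concentrated} if the blocks have size one and degree divisible by $p$. For $p=2$ these conditions say that the homology lies in degrees of one parity, and in even degrees, respectively. Section \ref{complexes} sets up this language and attaches a complex to each permutation group. When that complex is concentrated, we identify its homology with a graded version of the space of functions on the fixed points.

Section \ref{descent} contains the two lemmas on cyclic groups that take the place of Morse matchings. In Section \ref{necklaces} we apply them to necklaces with $n$ beads in $p$ colors. If $X_n$ is their generating function and $A_n$ is the Poincar\'e polynomial of the homology, we prove concentration and
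\[
A_{pn}(q^{1/p})=\frac{q^{p-1}A_n(q)+(1+q+\cdots+q^{p-2})X_n(q)}{1+q+\cdots+q^{p-1}}
\]
(Corollary \ref{necklace-cor}). The case $p=2$ is the conjecture. We then prove concentration for every permutation group whose Sylow $p$-subgroup is built from cyclic permutation groups by direct and wreath products (Theorem \ref{group-thm}). This class contains the groups $\Sym_\ell\wr\Sym_k$.

Section \ref{tableaux} treats tableaux. For every prime $p$, every partition $\lambda$ and every $N$, we show that a Weyl module with generating function $s_\lambda(1,q,\ldots,q^{N-1})$ is pure under the action of a nilpotent matrix (Theorem \ref{weyl-thm} and Corollary \ref{box-cor}). The main step determines all the Jordan blocks of size less than $p$, for any skew shape, when $p$ divides $N$. There is one for each semistandard $p$-ribbon tableau, and its position is given by the spin statistic of Lascoux, Leclerc and Thibon \cite{LLT} (Theorem \ref{skew-thm}). The theorem of \cite{HSS} on plane partitions is the case in which $p=2$ and $\lambda$ is a rectangle. Section \ref{sharp} gives counterexamples, which complete the characterization stated in the abstract.

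Several earlier results are close to ours. Cai and Readdy \cite{CR} applied the method of \cite{HSS} to $q$-Stirling numbers. Concentration for the full symmetric group is dual to Troesch's theorem on symmetric powers \cite{Tr}; see Touz\'e \cite{To} for its relation to extensions of Frobenius twists. Cha{\l}upnik \cite[Section 4]{Ch} computed such extensions for a special class of Schur functors. Elias and Qi proved concentration results for a $p$-differential on symmetric polynomials (see \cite[Section 2]{Qi}). Our Lemma \ref{ext-lemma} is a homological counterpart of the description of ribbon tableaux by straightening of $q$-wedges in \cite{LLT,LT}. Finally, for $p=2$ the cycles in the chain complex of a simplex form the exterior powers of an augmentation module. For cyclic $2$-groups these were decomposed recursively by Kouwenhoven, and in greater generality by Himstedt and Symonds (see \cite{HS}). Their recursion offers another route to \eqref{betti} for binary necklaces whose length is a power of two. We do not use it.

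\section{$p$-complexes attached to a group action}\label{complexes}

Fix a prime $p$ and a field $\FF$ of characteristic $p$. Write $[n]_q=1+q+\cdots+q^{n-1}$. A \emph{$p$-complex} is a finite-dimensional graded vector space $M=\bigoplus M_j$ with an operator $D$ of degree $-1$ such that $D^p=0$. We set $X_M(q)=\sum_j q^j\dim M_j$, and we write $M\langle d\rangle$ for $M$ with all degrees raised by $d$. On a tensor product, $D$ acts as $D\otimes1+1\otimes D$.

Every $p$-complex is a direct sum of graded Jordan blocks, which we call its \emph{strings}. The string $[a,b]$ has one basis vector in each of the degrees $a,\ldots,b$. Its \emph{length} is $b-a+1\le p$ and its \emph{midpoint} is $(a+b)/2$. It is \emph{short} if its length is less than $p$. A complex with no short strings is \emph{acyclic}. The space
\[
H(M)=\ker D/\im D^{p-1}
\]
has one basis vector, of degree $a$, for each short string $[a,b]$. Extending the field does not change the strings, and all our complexes are defined over $\FF_p$. We take $\FF=\FF_p$, except in Section \ref{tableaux}, where we take its algebraic closure.

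A string of length $\ell$ and midpoint $\theta$ contributes
\begin{equation}\label{euler}
e^{2\pi i\theta/p}\,\frac{\sin(\pi\ell/p)}{\sin(\pi/p)}
\end{equation}
to $X_M(\omega)$. This is the Euler--Poincar\'e formula for $p$-complexes.

\begin{definition}
A $p$-complex is \emph{pure of weight} $\theta\in\frac12\ZZ/p\ZZ$ if every short string has midpoint congruent to $\theta$ modulo $p\ZZ$. It is \emph{concentrated} if every short string has the form $[pi,pi]$.
\end{definition}

Both properties pass to direct summands. By \eqref{euler}, a pure complex with $X_M(\omega)=0$ is acyclic, and the weight of any other pure complex is determined by the argument of $X_M(\omega)$. A concentrated complex is pure of weight $0$ and satisfies $\dim H(M)=X_M(\omega)$.

For distinct residues $a,b$ modulo $p$, the \emph{contraction} $M^{\{a,b\}}$ is the ordinary complex formed by the $M_j$ with $j\equiv a$ or $j\equiv b$, consecutive terms being joined by the appropriate power of $D$. A string contributes to its homology exactly when its degrees meet one of the two residue classes and miss the other.

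\begin{lemma}\label{basic}
\begin{enumerate}
\item Acyclic complexes are projective and injective. The tensor product of an acyclic complex with any complex is acyclic.
\item A tensor product of pure complexes is pure, and the weights add.
\item Every extension of two pure complexes of the same weight splits.
\item If $0\to M'\to M\to M''\to0$ is exact, $M$ is acyclic and $M''$ is pure, then $M'$ is pure.
\item Suppose that $M^{\{a,b\}}$ is exact whenever $a,b\not\equiv e$. Then each short string of $M$ is $[j,j]$ or $[j-p+1,j-1]$ for some $j\equiv e \pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Acyclic complexes are the graded free modules over the finite-dimensional Hopf algebra $\FF[D]/(D^p)$, so (1) is standard.

For (2) we use the graded form of the familiar rule for tensoring Jordan blocks. Let $L=[0,1]$ and let $[a,b]$ have length $\ell<p$. On $L\otimes[a,b]$, the map $D^\ell$ sends the top basis vector to $\ell$ times the bottom one, and $\dim\ker D\le2$. Hence
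\[
L\otimes[a,b]\cong[a,b+1]\oplus[a+1,b],
\]
where the second summand is absent if $a=b$. So tensoring with $L$ preserves purity and adds $\frac12$ to the weight. Moreover a short string of length $\ell$ is a summand of a shift of $L^{\otimes(\ell-1)}$. This gives (2).

For (3), it suffices by (1) to consider a nonsplit extension $0\to[a,b]\to M\to[a',b']\to0$ of short strings. Lift the top vector of the quotient to $v\in M_{b'}$. For every such lift, $D^{b'-a'+1}v$ is a nonzero element of $[a,b]$. Thus $a\le a'-1\le b$. Also $b<b'$, since otherwise we could alter $v$ to make this element zero. Finally $D^{b'-a}v\ne0$, so $b'-a\le p-1$. It follows that $0<(a'+b')-(a+b)\le p$, and the midpoints are not congruent.

The projective cover of a short string $[a,b]$ has kernel $[b-p+1,a-1]$, whose midpoint is lower by $p/2$. So (4) follows from Schanuel's lemma. In (5), each string must meet all or none of the residue classes other than that of $e$, and the listed strings are the only short ones that do so.
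\end{proof}

Let $V=[0,p-1]$, with basis $e_0,\ldots,e_{p-1}$ and $De_j=e_{j-1}$, where $e_{-1}=0$. For a finite set $S$ put $\CC(S)=V^{\otimes S}$. It has a basis of tensors $e_f$ indexed by the colorings $f:S\to\{0,\ldots,p-1\}$, where $e_f$ has degree $|f|=\sum_s f(s)$. It is acyclic if $S\ne\emptyset$. A finite group $G$ acting on $S$ permutes this basis and commutes with $D$, so the invariants $\CC(S)^G$ form a $p$-complex. For $p=2$ this is the complex $(\CC(\FF_2)^G,D)$ of \cite{HSS}. By Burnside's lemma its generating function is
\begin{equation}\label{polya}
X(q)=\frac1{|G|}\sum_{g\in G}\ \prod_{\sigma}[p]_{q^{|\sigma|}},
\end{equation}
where $\sigma$ runs over the cycles of $g$ on $S$.

Let $\tau$ be the operation that adds $1$ modulo $p$ to every color. At $q=\omega$, the product in \eqref{polya} is the number of colorings $f$ with $gf=\tau f$. Therefore $X(\omega)$ is the number of $G$-orbits of colorings fixed by $\tau$. This is de Bruijn's theorem (see \cite{RSW}). Concentration gives it the following refinement. Regard colorings as points of $\FF_p^S$. Let $\Phi_j$ be the space of those functions on the set of $\tau$-fixed orbits that are restrictions of polynomial functions of degree at most $j$ invariant under both $G$ and $\tau$.

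\begin{proposition}\label{fixed}
If $\CC(S)^G$ is concentrated, then there are canonical isomorphisms $H_j(\CC(S)^G)\cong\Phi_j/\Phi_{j-1}$.
\end{proposition}

\begin{proof}
Filter the ring $R$ of functions $\FF_p^S\to\FF_p$ by degree. The monomials $\prod_s x_s^{f(s)}/f(s)!$ form a basis permuted by $G$, and they identify $\gr R^G$ with $\CC(S)^G$. The operator $\delta\psi=\psi\circ\tau-\psi$ lowers degree and induces $\sum_s\partial/\partial x_s=D$. So on invariants,
\[
\gr\ker\delta\subseteq\ker D,\qquad \gr\im\delta^{p-1}\supseteq\im D^{p-1}.
\]
Each of $\delta$ and $D$ has $X(\omega)$ Jordan blocks of size one, and all its other blocks have size $p$. For $\delta$ this is de Bruijn's theorem, and for $D$ it is the hypothesis. Hence both inclusions are equalities. Restriction identifies $\ker\delta/\im\delta^{p-1}$ with the space of all functions on the $\tau$-fixed orbits, and the induced filtration is $(\Phi_j)$.
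\end{proof}

\section{Two lemmas on cyclic groups}\label{descent}

Let $Z=\langle z\rangle$ have order $p$. For a finite group $G$ put $\Tr_G=\sum_{g\in G}g$, so that $\Tr_Z=(z-1)^{p-1}$. For an $\FF Z$-module $M$ set
\[
\Theta(M)=\ker(z-1)^{p-1}/(z-1)M.
\]
This is the Tate cohomology group $\widehat H^{-1}(Z,M)$, and it vanishes on free modules. The first lemma reduces a computation for a cyclic group to one for its subgroup of order $p$.

\begin{lemma}\label{descent-lemma}
Let $G$ be a finite cyclic group containing $Z$, and let $M$ be a finite-dimensional $\FF G$-module. Then
\[
\dim\,(M^G/\Tr_GM)=\dim\Theta(M)^G.
\]
\end{lemma}

\begin{proof}
Write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup. The summand of $M$ complementary to $M^Q$ contributes to neither side. So we may assume that $G=P$, of order $pm$. Then $\FF G=\FF[x]/(x^{pm})$ with $\Tr_G=x^{pm-1}$, and we may take $z-1=x^m$. By additivity we may assume $M=\FF[x]/(x^r)$ with $1\le r\le pm$.

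The left side is $1$ if $r<pm$ and $0$ if $r=pm$. On the other hand,
\[
\Theta(M)=x^{\max(0,\,r-(p-1)m)}M/x^mM
\]
is a cyclic $\FF[x]$-module, and it is nonzero exactly when $r<pm$. In that case its space of invariants has dimension one.
\end{proof}

Now let $W$ be a $p$-complex, and let $Z$ permute the factors of $W^{\otimes p}$ cyclically. There is a classical isomorphism
\[
\phi:W_i\longrightarrow\Theta\bigl((W^{\otimes p})_{pi}\bigr),\qquad w\longmapsto[w^{\otimes p}].
\]
Indeed, $\phi$ is additive because the mixed terms of $(w+w')^{\otimes p}$ sum to an element of the image of $\Tr_Z$. It is bijective because, for any homogeneous basis of $W$, the basis tensors not of the form $w^{\otimes p}$ lie in free orbits.

\begin{lemma}\label{power-lemma}
Let $W$ be acyclic, and let $Y$ be the kernel of $D$ on $W^{\otimes p}$. Then the map $\Theta(Y_{pi})\to\Theta((W^{\otimes p})_{pi})$ induced by inclusion is injective, with image $\phi(W_i\cap\ker D^{p-1})$.
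\end{lemma}

\begin{proof}
Write $W=\bigoplus_aV\langle d_a\rangle$. Then $W^{\otimes p}$ is the direct sum of the subcomplexes $V^{\otimes p}\langle pd_a\rangle$ and of further subcomplexes that $Z$ permutes freely. The latter contribute only free $\FF Z$-modules, both to $W^{\otimes p}$ and to $Y$. So we may assume $W=V$. Put $B=V^{\otimes p}$. We must show that $\Theta(Y_{pi})\to\Theta(B_{pi})$ is bijective for $0\le i\le p-2$, and that $\Theta(Y_{p(p-1)})=0$. The last assertion is clear: $B$ is acyclic with top degree $p(p-1)$, so $Y_{p(p-1)}=0$.

We work in the stable category of $\FF Z$-modules (see \cite{Ca}), on which $\Theta$ is defined. Its syzygy functor $\Omega$ satisfies $\Omega^2\cong\mathrm{id}$. The module $B_j$ is free when $p\nmid j$, and $B_{pi}$ is stably isomorphic to $\FF$ for $0\le i\le p-1$. Acyclicity gives exact sequences
\[
0\to Y_{pi}\to B_{pi}\xrightarrow{\,D\,}B_{pi-1}\xrightarrow{D^{p-1}}Y_{p(i-1)}\to0.
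\]
Hence $D(B_{pi})$ is stably isomorphic to $\Omega Y_{p(i-1)}\cong\Omega^{-1}Y_{p(i-1)}$, and there are distinguished triangles
\[
Y_{p(i-1)}\to Y_{pi}\to\FF\to\Omega^{-1}Y_{p(i-1)}\qquad(0\le i\le p-1),
\]
in which the second arrow is the inclusion of $Y_{pi}$ in $B_{pi}$.

Starting from $M_{-1}=0$, we construct modules $M_i$ stably isomorphic to $Y_{pi}$. Given $M_{i-1}$, the third arrow of the triangle is a class in $\Ext^1(\FF,M_{i-1})$. Let
\[
0\to M_{i-1}\to M_i\to\FF\to0
\]
represent it. Two triangles with the same third arrow are isomorphic, so there is a stable isomorphism $M_i\cong Y_{pi}$ compatible with the maps to $\FF$.

Now $\dim M_i=i+1$, and $M_{p-1}$ is stably zero. So $M_{p-1}$ is the uniserial module $\FF Z$, and the $M_i$ are its submodules. For $i\le p-2$ it follows that $(z-1)^{p-1}M_i=0$ and $(z-1)M_i=M_{i-1}$. Thus $\Theta(M_i)=M_i/M_{i-1}$ maps isomorphically onto $\Theta(\FF)$.
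\end{proof}

\section{Application to necklaces and wreath products}\label{necklaces}

We begin with free actions of cyclic groups.

\begin{theorem}\label{free-thm}
Let a cyclic group $G$ act freely on a nonempty finite set $S$. Then $\CC(S)^G$ is concentrated. It is acyclic if $p\nmid|G|$. If $G$ has a subgroup $Z$ of order $p$, then
\begin{equation}\label{betti}
\dim H_{pi}\bigl(\CC(S)^G\bigr)=\dim\bigl(\CC(S/Z)^{G/Z}_i\cap\ker D^{p-1}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $\CC=\CC(S)$. If $p\nmid|G|$, then $\CC^G$ is a summand of the acyclic complex $\CC$. So let $|G|=pm$ and $|S|=pmk$, and put $\overline\CC=\CC(S/Z)$. The group $G/Z$ acts freely on $S/Z$, and by induction $\overline\CC{}^{G/Z}$ is concentrated.

A coloring fixed by $Z$ has degree divisible by $p$. Hence for $p\nmid j$ the colorings of degree $j$ have stabilizers of order prime to $p$, and $\CC_j$ is a projective $\FF G$-module. In particular $\CC_j^G=\Tr_G\CC_j$ for such $j$. Let $Y$ be the kernel of $D$ on $\CC$. Since $\CC$ is acyclic,
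\[
D^{p-1}\bigl(\CC^G_{pi+p-1}\bigr)=\Tr_G\bigl(D^{p-1}\CC_{pi+p-1}\bigr)=\Tr_GY_{pi}.
\]
So $H_{pi}(\CC^G)=Y_{pi}^G/\Tr_GY_{pi}$. By Lemma \ref{descent-lemma} this has the same dimension as $\Theta(Y_{pi})^G$.

A transversal for the $Z$-orbits on $S$ identifies $\CC$ with $\overline\CC{}^{\otimes p}$, compatibly with $D$ and $Z$. The isomorphism $\phi:\overline\CC_i\to\Theta(\CC_{pi})$ sends $e_f$ to $[e_{f\circ\pi}]$, where $\pi:S\to S/Z$ is the projection. It is therefore $G$-equivariant. Lemma \ref{power-lemma} now gives an isomorphism of $G$-modules $\Theta(Y_{pi})\cong\overline\CC_i\cap\ker D^{p-1}$. Taking invariants proves \eqref{betti}.

It remains to exclude all other short strings. If $a,b\not\equiv0$, then $\CC^{\{a,b\}}$ is a bounded exact complex of projective modules, so its invariants form an exact complex. By Lemma \ref{basic}(5), each short string of $\CC^G$ is $[pi,pi]$ or $[pi-p+1,pi-1]$. Let $n_+$ and $n_-$ be the numbers of strings of these two kinds. Write $X$ and $\overline X$ for the generating functions of $\CC^G$ and $\overline\CC{}^{G/Z}$. Then $X(\omega)=n_+-n_-$.

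The complex $\overline\CC{}^{G/Z}$ has $\overline X(\omega)$ strings of length one, and its other strings have length $p$. Summing \eqref{betti} over $i$ gives
\[
n_+=\frac{(p-1)\overline X(1)+\overline X(\omega)}p.
\]
On the other hand, with $\varphi$ denoting Euler's function, \eqref{polya} gives
\begin{align*}
X(\omega)&=\frac1{pm}\sum_{d\mid m}\varphi(pd)\,p^{mk/d}\\
&=\frac{p-1}{pm}\sum_{d\mid m}\varphi(d)\,p^{mk/d}+\frac1{pm}\sum_{d\mid m,\ p\mid d}\varphi(d)\,p^{mk/d}=n_+.
\end{align*}
Hence $n_-=0$.
\end{proof}

Let $C_n$ be generated by an $n$-cycle on $S=\{1,\ldots,n\}$. Let $X_n(q)$ be the generating function of $\CC(S)^{C_n}$, and set $A_n(q)=\sum_{j\ge0}q^j\dim H_j(\CC(S)^{C_n})$.

\begin{corollary}\label{necklace-cor}
The complex $\CC(S)^{C_n}$ is concentrated for all $n\ge1$. One has $A_n=0$ if $p\nmid n$, and for all $n$,
\[
A_{pn}(q^{1/p})=\frac{q^{p-1}A_n(q)+[p-1]_q\,X_n(q)}{[p]_q}.
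\]
In particular, \cite[Conjecture 6.4]{HSS} holds.
\end{corollary}

\begin{proof}
The bottom degrees of the strings of length $p$ in $\CC(S)^{C_n}$ have generating function $(X_n-A_n)/[p]_q$. So $\ker D^{p-1}$ has generating function $A_n+[p-1]_q(X_n-A_n)/[p]_q$. Now apply \eqref{betti} to $C_{pn}$.
\end{proof}

The sum defining $A_n$ is printed in \cite{HSS} with lower limit $1$, but the data there show that the term of degree $0$ is meant to be included.

\begin{example}
Let $p=2$. From $A_3=0$ and $X_3=[4]_q$ we get $A_6=1+q^4$. The coefficients of $X_6$ are $1,1,3,4,3,1,1$, so
\[
A_{12}=1+q^2+2q^4+2q^6+q^8+q^{10},
\]
in agreement with the table in \cite{HSS}. For $p=3$ we get $A_3=1+q^3$, and the two necklaces fixed by $\tau$ are $012$ and $021$.
\end{example}

To pass to other groups we strengthen the property to be proved. Call an action of $G$ on $S$ \emph{concentrating} if $(W^{\otimes S})^G$ is concentrated for every concentrated $p$-complex $W$. Taking $W=V$ shows that $\CC(S)^G$ is then concentrated, so that Proposition \ref{fixed} applies.

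\begin{theorem}\label{group-thm}
\begin{enumerate}
\item An action is concentrating if its restriction to a Sylow $p$-subgroup is concentrating.
\item If the actions of $G_1$ on $S_1$ and of $G_2$ on $S_2$ are concentrating, then so are those of $G_1\times G_2$ on $S_1\sqcup S_2$ and of $G_1\wr G_2$ on $S_1\times S_2$.
\item Every action of a group with cyclic Sylow $p$-subgroups is concentrating.
\end{enumerate}
\end{theorem}

\begin{proof}
If $P$ is a Sylow $p$-subgroup of $G$, averaging over $G/P$ shows that the $G$-invariants are a summand of the $P$-invariants. This gives (1). The two complexes of invariants in (2) are
\[
(W^{\otimes S_1})^{G_1}\otimes(W^{\otimes S_2})^{G_2}
\quad\text{and}\quad
\Bigl(\bigl((W^{\otimes S_1})^{G_1}\bigr)^{\otimes S_2}\Bigr)^{G_2}.
\]
The first is concentrated by Lemma \ref{basic}(1), and the second by two applications of the hypothesis.

In (3) we may assume that $G$ is a cyclic $p$-group and that $S\neq\emptyset$. First let $W=V$. Let $S_1$ be an orbit of least size and put $S_2=S\setminus S_1$. The subgroups of $G$ form a chain, so any subgroup fixing a point of $S$ acts trivially on $S_1$. Filter $\CC(S)=\CC(S_1)\otimes\CC(S_2)$ by the degree in the second factor. This filtration by subcomplexes splits as a filtration of $G$-modules. So $\CC(S)^G$ has a filtration with factors
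\[
\CC(S_1)^{G_f}\langle|f|\rangle,
\]
where $f$ runs over orbit representatives of colorings of $S_2$ and $G_f$ is the stabilizer of $f$.

The image of $G_f$ in the symmetric group of $S_1$ acts freely. If $p$ divides $|f|$, the factor is therefore concentrated by Theorem \ref{free-thm}. If not, then $G_f$ fixes a point of $S_2$, so it acts trivially on $S_1$ and the factor is acyclic. By Lemma \ref{basic}(3), $\CC(S)^G$ is concentrated.

Now let $W=\bigoplus_{a\in I}W_a$ be any concentrated complex, decomposed into strings. Then $(W^{\otimes S})^G$ is the direct sum of the complexes $(\bigotimes_sW_{h(s)})^{G_h}$, over orbit representatives of maps $h:S\to I$. Such a summand is $\CC(S')^{G_h}\langle d\rangle$, where $S'$ is the set of $s$ for which $W_{h(s)}$ has length $p$, and $d$ is the sum over $s\in S$ of the bottom degree of $W_{h(s)}$. If $G_h$ fixes a point of $S'$, the summand has $V$ as a tensor factor and is acyclic. Otherwise all orbits of $G_h$ on $S'$ have size divisible by $p$. Then $p\mid d$, and the summand is concentrated by the case already treated.
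\end{proof}

A Sylow $p$-subgroup of $\Sym_n$ is a direct product of iterated wreath products of groups of order $p$. So the theorem applies to every permutation group built from symmetric groups and cyclic permutation groups by direct and wreath products. For $p=2$ and $G=\Sym_\ell\wr\Sym_k$ we recover the concentration in \cite[Theorem 4.4]{HSS}.

\section{Application to tableaux and plane partitions}\label{tableaux}

In this section $\FF$ is algebraically closed. For a vector space $E$, let $\Delta_E(\alpha)$ and $\nabla_E(\alpha)$ be the Weyl module and the induced module of $GL(E)$ with highest weight $\alpha$. They are zero if $\alpha$ is a partition with more than $\dim E$ parts. If $W$ is a $p$-complex, its grading is a cocharacter of $GL(W)$, and $D$ lies in the Lie algebra of $GL(W)$. Thus every finite-dimensional rational $GL(W)$-module is a $p$-complex, compatibly with tensor products. If a homogeneous basis of $W$ has degrees $w_1,\ldots,w_N$, then $\Delta_W(\lambda)$ has generating function $s_\lambda(q^{w_1},\ldots,q^{w_N})$.

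Fix a nonempty partition $\lambda$, let $c=\lambda_1$ and let $E=\FF^c$. We omit the subscript $E$, and a prime denotes the conjugate partition. We use the following standard facts. A \emph{good filtration} is one whose factors are induced modules.

\begin{itemize}
\item[(R1)] $\Ext^i(\Delta(\alpha),\nabla(\beta))$ is $\FF$ if $i=0$ and $\alpha=\beta$, and is zero otherwise \cite[II.4.13]{Ja}. So if $M$ has a good filtration, then $\Ext^i(\Delta(\alpha),M)=0$ for $i>0$, and $\dim\Hom(\Delta(\alpha),M)$ is the coefficient of $s_\alpha$ in the character of $M$.
\item[(R2)] Tensor products of modules with good filtrations have good filtrations \cite[II.4.21]{Ja}, and dually for Weyl filtrations. Also $\Lambda^jE=\nabla(1^j)$.
\item[(R3)] $\Lambda(W\otimes E)$ has a $GL(W)\times GL(E)$-stable filtration with one factor $\Delta_W(\nu)\otimes\nabla(\nu')$ for each partition $\nu$ \cite[Theorem III.2.4]{ABW}.
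\item[(R4)] Let $\rho=(c-1,\ldots,1,0)$, and for $\gamma\in\ZZ^c$ let $R(\gamma)$ be the derived induction of the weight $\gamma-\rho$ from the lower triangular Borel subgroup. If $\gamma$ is strictly decreasing, then $R(\gamma)=\nabla(\gamma-\rho)$. If $\gamma_j=\gamma_{j+1}$, then $R(\gamma)=0$. If $0<\gamma_{j+1}-\gamma_j<p$, and $\tilde\gamma$ is obtained by exchanging these two entries, then $H^{i+1}R(\gamma)\cong H^iR(\tilde\gamma)$ for all $i$ \cite[II.4.5, II.5.4]{Ja}.
\item[(R5)] Weyl modules of a general linear group lie in different blocks if the multisets of residues $\{\alpha_j-j \bmod p\}$ of their highest weights differ \cite[II.6.17]{Ja}.
\end{itemize}

For a partition $\mu$ with $\mu_1\le c$ and a $p$-complex $W$, define
\[
K_{\lambda/\mu}(W)=\Hom_{GL(E)}\bigl(\Delta(\lambda'),\ \nabla(\mu')\otimes\Lambda(W\otimes E)\bigr).
\]
This is a $GL(W)$-module and hence a $p$-complex, with $D$ acting as a derivation of the exterior algebra. By (R1)--(R3), its character is the skew Schur function $s_{\lambda/\mu}$, and $K_{\lambda/\emptyset}(W)=\Delta_W(\lambda)$.

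We recall the ribbon tableaux of \cite{LLT} in abacus form. For $\nu_1\le c$ put $\beta(\nu)=\nu'+\rho$, and for $I\subseteq\{1,\ldots,c\}$ let $\epsilon_I$ be the indicator vector of $I$. Then $\nu/\mu$ is a \emph{horizontal strip of $m$ ribbons} if $\beta(\nu)$ is a rearrangement of $\gamma=\beta(\mu)+p\epsilon_I$ for some $I$ of size $m$. Its \emph{inversions} are the pairs $i<j$ with $\gamma_i<\gamma_j$. A \emph{ribbon tableau} $T$ of shape $\lambda/\mu$ and content $(m_1,\ldots,m_k)$ is a chain $\mu=\nu^0\subseteq\cdots\subseteq\nu^k=\lambda$ in which $\nu^a/\nu^{a-1}$ is a horizontal strip of $m_a$ ribbons. Let $\inv(T)$ be the total number of inversions, and set
\[
\spin(T)=\tfrac12\bigl((p-1)(m_1+\cdots+m_k)-\inv(T)\bigr).
\]
Raising the entries indexed by $I$ one at a time, largest first, adds ribbons of size $p$ to the diagram. In these terms $\inv(T)$ is the sum of $(\text{width}-1)$ over the ribbons, and $2\spin(T)$ is the sum of $(\text{height}-1)$.

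Entries in the same residue class never pass one another in such a step. So $I$ is determined by $\nu/\mu$. For the same reason, the permutation of the entries effected by a whole tableau depends only on $\lambda/\mu$. Its sign is $(-1)^{\inv(T)}$. Hence the parity of $\inv(T)$, and the sign $\varepsilon(\lambda/\mu)=(-1)^{2\spin(T)}$, depend only on the shape.

Let $F_m$ be the Frobenius twist of $\Lambda^mE$. For $0\le m\le c$ it is a simple module, with weights $p\epsilon_I$ for $|I|=m$.

\begin{lemma}\label{ext-lemma}
The dimension of
\[
\Ext^i_{GL(E)}\bigl(\Delta(\lambda'),\ \nabla(\mu')\otimes F_{m_1}\otimes\cdots\otimes F_{m_k}\bigr)
\]
is the number of ribbon tableaux $T$ of shape $\lambda/\mu$ and content $(m_1,\ldots,m_k)$ with $\inv(T)=i$.
\end{lemma}

\begin{proof}
We work in the derived category of rational $GL(E)$-modules. Filter $F_m$ by weights as a module for the Borel subgroup. By the tensor identity \cite[I.4.8]{Ja}, $\nabla(\mu')\otimes F_m$ is an iterated extension of the objects $R(\gamma)$ with $\gamma=\beta(\mu)+p\epsilon_I$ and $|I|=m$.

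Since $\beta(\mu)$ is strictly decreasing, we have $\gamma_j-\gamma_i<p$ for all $i<j$. Exchanging two adjacent entries that are in increasing order preserves this property and removes one inversion. So (R4) applies at each step as we sort $\gamma$. If $\gamma$ has a repeated entry, we find that $R(\gamma)=0$. Otherwise $\gamma$ defines a horizontal strip $\nu/\mu$, and $R(\gamma)$ is $\nabla(\nu')$ placed in cohomological degree equal to the number of inversions.

Tensoring is exact, so we may iterate. Thus $\nabla(\mu')\otimes F_{m_1}\otimes\cdots\otimes F_{m_k}$ is an iterated extension of objects $\nabla(\nu')[-\inv(T)]$, one for each ribbon tableau $T$ of the given content and of any shape $\nu/\mu$ with $\nu_1\le c$. Apply $\Ext^*(\Delta(\lambda'),-)$. By (R1) only the terms with $\nu=\lambda$ contribute, and each contributes $\FF$ in degree $\inv(T)$. These degrees have the same parity, so all connecting maps vanish.
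\end{proof}

For $u\in\frac12\ZZ$, let $J(u)$ be the string with midpoint $pu$ whose length is $1$ if $u\in\ZZ$ and $p-1$ otherwise. It contributes $(-1)^{2u}$ to the value at $\omega$.

\begin{theorem}\label{skew-thm}
Let $W=V\langle d_1\rangle\oplus\cdots\oplus V\langle d_k\rangle$. The short strings of $K_{\lambda/\mu}(W)$ are the strings
\[
J\bigl(\spin(T)+m_1d_1+\cdots+m_kd_k\bigr),
\]
one for each ribbon tableau $T$ of shape $\lambda/\mu$ with $k$ steps, where $(m_1,\ldots,m_k)$ is the content of $T$. In particular, $K_{\lambda/\mu}(W)$ is pure.
\end{theorem}

\begin{proof}
As a $p$-complex with an action of the diagonal torus of $GL(E)$, the algebra $\Lambda(V\langle d\rangle\otimes E)$ is $\Lambda(V\langle d\rangle)^{\otimes c}$. For $0<j<p$, the complex $\Lambda^jV$ is a summand of $V^{\otimes j}$, so it is acyclic. The complexes $\Lambda^0(V\langle d\rangle)$ and $\Lambda^p(V\langle d\rangle)$ are one-dimensional, of degrees $0$ and $\binom p2+pd$. Hence $\Lambda^n(V\langle d\rangle\otimes E)$ is acyclic unless $n=pm$ for some $m$. In that case all its short strings have length one and degree $m\binom p2+pmd$. Its homology $H$ is then a $GL(E)$-module with the character of $F_m$, and so is isomorphic to $F_m$.

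Now $\Lambda(W\otimes E)$ is the direct sum of the $p$-complexes of $GL(E)$-modules
\[
P=\bigotimes_{a=1}^k\Lambda^{n_a}(V\langle d_a\rangle\otimes E).
\]
Fix one of them, and let $K=\Hom(\Delta(\lambda'),\nabla(\mu')\otimes P)$ be the corresponding summand of $K_{\lambda/\mu}(W)$. Each $P_j$ is a direct sum of tensor products of exterior powers of $E$. By (R1) and (R2), every contraction of $K$ therefore computes the derived $\Hom$ from $\Delta(\lambda')$ to the same contraction of $\nabla(\mu')\otimes P$. In particular, $K^{\{a,b\}}$ is exact whenever $P^{\{a,b\}}$ is exact. So $K$ is acyclic unless $n_a=pm_a$ for all $a$, which we now assume.

Put $m=\sum m_a$ and $e=m\binom p2+p\sum m_ad_a$. By Lemma \ref{basic}(1), all short strings of $P$ equal $[e,e]$, and the natural map
\[
F=F_{m_1}\otimes\cdots\otimes F_{m_k}\longrightarrow H(P)
\]
is an isomorphism. The contractions of $P$ that avoid the residue of $e$ are exact. By Lemma \ref{basic}(5), each short string of $K$ has midpoint $e-pi/2$ for some integer $i$, and has length $1$ if $i$ is even and $p-1$ if $i$ is odd.

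Index the contraction $P^{\{e,e-1\}}$ cohomologically, with $P_e$, $P_{e-1}$, $P_{e-p}$ in positions $0$, $1$, $2$, and do the same for $K$. A short string of $K$ with midpoint $e-pi/2$ contributes one dimension of cohomology, in position $i$. The only cohomology of $P^{\{e,e-1\}}$ is $F$, in position $0$. So the number of such strings is $\dim\Ext^i(\Delta(\lambda'),\nabla(\mu')\otimes F)$. By Lemma \ref{ext-lemma}, each tableau $T$ of content $(m_1,\ldots,m_k)$ accounts for one string, with midpoint
\[
e-\tfrac p2\inv(T)=p\Bigl(\spin(T)+\sum_am_ad_a\Bigr).
\]
Its length is as claimed: for odd $p$ the spin is an integer exactly when $\inv(T)$ is even, and for $p=2$ the two possible lengths coincide. Purity follows because $\spin(T)$ modulo $\ZZ$ does not depend on $T$.
\end{proof}

Thus the generating function of the midpoints is the LLT polynomial $\sum_Tt^{\spin(T)}x_1^{m_1}\cdots x_k^{m_k}$ evaluated at $t=q^p$ and $x_a=q^{pd_a}$.

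To allow an arbitrary number of letters we need one more lemma. Its proof is the usual argument with translation functors. The acyclicity of singular Weyl modules, which is reproved along the way, follows from Jantzen's work on support varieties \cite{Ja2}.

\begin{lemma}\label{small}
If $U$ is a short string, then $\Delta_U(\nu)$ is pure for every partition $\nu$.
\end{lemma}

\begin{proof}
Let $U=[a,a+\ell-1]$ with $\ell<p$. We may assume that $\nu$ has at most $\ell$ parts. The value of the generating function at $\omega$ is
\begin{equation}\label{bialt}
s_\nu(y_1,\ldots,y_\ell)=\frac{\det\bigl(y_i^{\nu_j+\ell-j}\bigr)}{\det\bigl(y_i^{\ell-j}\bigr)},\qquad y_i=\omega^{a+i-1},
\end{equation}
and the denominator is nonzero. Call $\nu$ \emph{regular} if the numbers $\nu_j-j$, for $1\le j\le\ell$, are distinct modulo $p$, and \emph{singular} otherwise. For singular $\nu$ the value \eqref{bialt} is zero, so purity implies acyclicity.

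We use induction on $|\nu|$ and, for fixed $|\nu|$, on lexicographic order. The case $\nu=\emptyset$ is clear. Otherwise let $i$ be the number of parts equal to $\nu_1$, and let $\xi$ be obtained from $\nu$ by removing a box from row $i$. The complex $\Delta_U(\xi)\otimes U$ is pure by Lemma \ref{basic}(2). By (R2) and Pieri's rule, it has a Weyl filtration whose highest weights are the partitions obtained by adding a box to $\xi$ in a row $j\le\ell$. By (R5), the factors with $\xi_j-j\equiv\xi_i-i$ make up a direct summand $Q$, which is also pure.

For $j<i$ we have $(\xi_j-j)-(\xi_i-i)=1+i-j$, which lies strictly between $0$ and $p$. So the factors of $Q$ other than $\Delta_U(\nu)$ have $j>i$. Their highest weights are smaller than $\nu$ in dominance order, and hence in lexicographic order. Therefore $\Delta_U(\nu)$ is a submodule of $Q$, and the quotient $Q'$ is filtered by Weyl modules to which the induction hypothesis applies.

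If $\nu$ is singular, then so are the highest weights of the factors of $Q'$, as they have the same residues. Then $Q'$ is acyclic, so the complex $\Delta_U(\nu)$ is a summand of $Q$. If $\xi$ is regular, then $Q'=0$. In the remaining case $\nu$ is regular and $\xi$ is singular. Then $Q$ is acyclic, and $Q'$ is zero or a single Weyl module, so Lemma \ref{basic}(4) applies. In each case $\Delta_U(\nu)$ is pure.
\end{proof}

\begin{theorem}\label{weyl-thm}
Let $W=U\oplus W'$, where $W'$ is acyclic and $U$ is zero or a short string. Then $\Delta_W(\lambda)$ is pure for every partition $\lambda$, and as $p$-complexes
\begin{equation}\label{split}
\Delta_W(\lambda)\cong\bigoplus_{\nu\subseteq\lambda}\Delta_U(\nu)\otimes K_{\lambda/\nu}(W').
\end{equation}
\end{theorem}

\begin{proof}
If $U=0$, this is Theorem \ref{skew-thm}. Otherwise write $\Lambda(W\otimes E)=\Lambda(U\otimes E)\otimes\Lambda(W'\otimes E)$, filter the first factor by (R3), and apply $\Hom(\Delta(\lambda'),-)$. By (R1) and (R2) we obtain a filtration of $\Delta_W(\lambda)$ by subcomplexes, whose factors are the summands in \eqref{split}. Each factor is pure by Lemma \ref{small}, Theorem \ref{skew-thm} and Lemma \ref{basic}(2). By Lemma \ref{basic}(3), it suffices to show that the factors which are not acyclic have the same weight.

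Let $\nu$ index such a factor, and let $n_\nu>0$ be the number of ribbon tableaux of shape $\lambda/\nu$ with $(\dim W')/p$ steps. Then $\nu$ has the same $p$-core $\kappa$ as $\lambda$. Removing a ribbon of size $p$ and height $h$ from $\nu$ lowers one exponent in the numerator of \eqref{bialt} by $p$, and moves that column past $h-1$ others. Since $y_i^p=1$, it follows that $s_\nu(y)=\varepsilon(\nu/\kappa)s_\kappa(y)$. So the generating function of the factor takes the value
\[
s_\nu(y)\,\varepsilon(\lambda/\nu)\,n_\nu=n_\nu\,\varepsilon(\lambda/\kappa)\,s_\kappa(y)
\]
at $\omega$. Its argument does not depend on $\nu$, and hence neither does the weight.
\end{proof}

For $N=pk+\ell$ with $0\le\ell<p$, set
\[
W_N=[0,\ell-1]\oplus V\langle\ell\rangle\oplus V\langle\ell+p\rangle\oplus\cdots\oplus V\langle N-p\rangle,
\]
where there are $k$ copies of $V$ and the first summand is absent if $\ell=0$. This complex has one basis vector in each of the degrees $0,\ldots,N-1$.

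\begin{corollary}\label{box-cor}
For all $p$, $\lambda$ and $N$, the $p$-complex $\Delta_{W_N}(\lambda)$ is pure. Its component of degree $j$ has a basis indexed by the semistandard tableaux of shape $\lambda$ with entries in $\{0,\ldots,N-1\}$ summing to $j$. In particular, for all $r,c,t$, the complex $\Delta_{W_{r+t}}((c^r))\langle-c\binom r2\rangle$ is pure, and has a basis indexed by the plane partitions in an $r\times c\times t$ box, graded by volume.
\end{corollary}

When $\ell\le1$, every nonzero $\Delta_U(\nu)$ in \eqref{split} is one-dimensional of degree $0$, so Theorem \ref{skew-thm} lists all the short strings. This is always the case for $p=2$. The homology then lies in degrees of one parity and has dimension $|s_\lambda(1,-1,1,\ldots)|$, which by \cite{St} is the number of tableaux fixed by evacuation. This gives homology concentration for Stembridge's theorem in every shape.

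\begin{example}
Let $p=2$, $\lambda=(c^r)$ and $N=r+t$. The homology has a basis indexed by pairs $(\nu,T)$, where $\nu$ has at most $\ell$ rows and $T$ is a domino tableau of shape $\lambda/\nu$ with $k$ steps. Put $d_a=\ell+2(a-1)$. Fill $\nu$ with zeros, each horizontal domino of step $a$ with $d_a,d_a$, and each vertical domino of step $a$ with $d_a,d_a+1$. By Theorem \ref{skew-thm}, the degree of the class is the sum of the entries. Rotating the rectangle by a half turn and replacing each entry $x$ by $N-1-x$ gives exactly the critical tableaux of \cite[Section 5]{HSS}. So the complex of \cite[Theorem 5.8]{HSS} has the same chain ranks and Betti numbers as the regraded dual of ours, and the two are isomorphic.
\end{example}

\section{Counterexamples and a question}\label{sharp}

The restriction to one short string in Theorem \ref{weyl-thm} is needed, even when $W$ is concentrated. For $p=2$ and $W=[0,0]\oplus[0,0]\oplus[0,1]$, the complex $\Delta_W((1,1))=\Lambda^2W$ has homology in degrees $0$ and $1$.

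The hypothesis of Theorem \ref{group-thm}(3) is the weakest possible. The obstruction below is the one used in \cite[Section 6]{HSS}: the Euler characteristic vanishes but $H_0$ does not.

\begin{theorem}\label{iff}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item The Sylow $p$-subgroups of $G$ are cyclic.
\item Every action of $G$ on a finite set is concentrating.
\item $\CC(S)^G$ is concentrated for every faithful action of $G$ on a finite set $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{group-thm}, it remains to show that (3) implies (1). Suppose that the Sylow $p$-subgroups are not cyclic, and let $S=\bigsqcup_{g\in G}G/\langle g\rangle$. The action is faithful, since $S$ contains a regular orbit. No cyclic subgroup contains a Sylow $p$-subgroup, so every orbit has size divisible by $p$. Hence $D$ vanishes on $\CC(S)_1^G$, and $[0,0]$ is a string of $\CC(S)^G$. Every element of $G$ fixes a point of $S$, so $X(\omega)=0$ by \eqref{polya}. Thus $\CC(S)^G$ is not even pure.
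\end{proof}

We have not classified the individual actions that are concentrating. A natural next case is that of bracelets, where the dihedral group acts on the vertices of an $n$-gon. Theorem \ref{group-thm} covers this action for every odd $p$. Is it concentrating for $p=2$ and all $n$?

\end{document}
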